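\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Int}{\operatorname{int}}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribing regular and non-regular concordances]{Prescribing the regular and non-regular Lagrangian concordances between Lagrangian fillable Legendrian knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite patterns formed by the two relations of Lagrangian concordance and regular Lagrangian concordance on smoothly distinct fillable Legendrian knots in the standard contact $3$-sphere. The first relation can be any preorder, and the second can be any partial order contained in it. The knots can be taken hyperbolic, with Lagrangian fillings of any prescribed genus, including zero. The same holds for countable patterns that satisfy a finiteness condition. Dimitroglou Rizell and Golovko realised one two-element pattern, by satellite knots with fillings of positive genus.
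\end{abstract}

\subjclass[2020]{Primary 53D12; Secondary 57K10, 57K33}
\keywords{Legendrian knot, regular Lagrangian concordance, Lagrangian filling, preorder}

\maketitle

\section{Introduction and main results}

A Weinstein structure presents a symplectic cobordism as a union of standard handles. A Lagrangian submanifold is \emph{regular}, in the sense of Eliashberg--Ganatra--Lazarev \cite{EGL}, if this presentation can be adapted to it: after a Weinstein homotopy that keeps the submanifold exact Lagrangian, the Liouville vector field is tangent to it. We study regularity for \emph{Lagrangian concordances}, that is, embedded Lagrangian annuli in the symplectisation $\R\times S^3$ which are cylindrical over Legendrian knots $\Lambda_-$ and $\Lambda_+$ at the negative and positive end. We write $\Lambda_-\prec\Lambda_+$ if such an annulus exists. Chantraine introduced this preorder on Legendrian isotopy classes and showed that it is not symmetric \cite{Ch1,Ch2}. We call a Legendrian knot \emph{fillable} if it bounds an orientable exact Lagrangian surface in $B^4$, and we denote the standard unknot with ${\tt tb}=-1$ by $U$.

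The basic examples are the \emph{decomposable} concordances, which are built from Legendrian isotopies, births of standard unknots and Legendrian surgeries \cite{EHK}. On the smooth side, a concordance is \emph{strongly homotopy-ribbon} if its exterior is built from the exterior of its negative end using handles of index $1$ and $2$. By \cite[Theorem 1.10]{CET} and \cite[Section 6]{DG2},
\begin{equation}\label{eq:impl}
\text{decomposable}\ \Longrightarrow\ \text{regular}\ \Longrightarrow\ \text{strongly homotopy-ribbon}.
\end{equation}
Strongly homotopy-ribbon concordance is a partial order on smooth knot types by the work of Agol \cite{Ag}; see also \cite[Remark 5.2]{DG2}.

Non-regular Lagrangian cobordisms in dimension four go back to the caps of Lin \cite{Lin}. Dimitroglou Rizell and Golovko \cite{DG1} used the approximation theorem of \cite{DR2} to find non-regular concordances between stabilised knots. In \cite[Theorem 1.1]{DG2} they obtained fillable examples: if the ends of a decomposable concordance are smoothly distinct, then many stabilisations followed by Whitehead doubling produce two fillable knots with a regular concordance in one direction and a non-regular one in the other. Thus $\prec$ is not anti-symmetric on fillable knots. Their fillings have positive genus, and genus zero is left open in \cite[Remark 1.4]{DG2}. Since then, Golovko has constructed non-decomposable endoconcordances \cite{Go}, Guadagni has given diagrammatic reversals of concordances after stabilisation \cite{Gu}, and Casals has found regular concordances which are not decomposable \cite{Cas}.

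In this note we ask which patterns the regular and the non-regular concordances can form. A \emph{configuration} is a set $I$ with a partial order $\sqsubseteq$ and a preorder $\preceq$ such that $i\sqsubseteq j$ implies $i\preceq j$. Its \emph{classes} are those of the equivalence relation $i\preceq j\preceq i$. The configuration is \emph{past-finite} if, for every $j$, the set $\{i: i\sqsubseteq j\}$ is finite and the set $\{i: i\preceq j\}$ consists of finitely many classes. The classes themselves may be infinite.

\begin{theorem}\label{main}
Let $\Lambda$ be a fillable Legendrian knot and let $(I,\sqsubseteq,\preceq)$ be a countable past-finite configuration. There are Legendrian knots $\Lambda_i$, $i\in I$, with the following properties.
\begin{enumerate}
\item The $\Lambda_i$ are hyperbolic and pairwise smoothly non-isotopic. There is a decomposable concordance from $\Lambda$ to each $\Lambda_i$, so $\Lambda_i$ has a Lagrangian filling of the same genus as that of $\Lambda$.
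\item We have $\Lambda_i\prec\Lambda_j$ if and only if $i\preceq j$. If $i\preceq j$ for all $j\in I$, then also $\Lambda_i\prec\Lambda$.
\item If $i\sqsubseteq j$, there is a decomposable, hence regular, concordance from $\Lambda_i$ to $\Lambda_j$. If $i\not\sqsubseteq j$, no smooth concordance from $\Lambda_i$ to $\Lambda_j$ is strongly homotopy-ribbon, and hence no Lagrangian one is regular.
\end{enumerate}
\end{theorem}

For $\Lambda$ we may take $U$, or the torus knot $T(2,2g+1)$ of maximal ${\tt tb}$, which has a filling of genus $g$ \cite{EHK}. Together with \eqref{eq:impl} and Agol's theorem, this settles the finite case completely.

\begin{corollary}
Fix $g\ge0$, and let $\sqsubseteq$ and $\preceq$ be two relations on a finite set $I$. They are the relations of regular Lagrangian concordance and of Lagrangian concordance on some family of pairwise smoothly non-isotopic Legendrian knots with genus $g$ fillings if and only if $(I,\sqsubseteq,\preceq)$ is a configuration. In particular, every finite preorder occurs among the knots that bound Lagrangian discs.
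\end{corollary}

\begin{ex}
The pattern of \cite{DG2} is $I=\{0,1\}$ with $0\sqsubseteq1$ and a single class. Now let $I=\mathbb N$ and let $\sqsubseteq$ be equality. With a single class, we get infinitely many mutually concordant fillable knots such that all concordances between different members are non-regular, in both directions. With the usual order as $\preceq$, we get a chain $\Lambda_0\prec\Lambda_1\prec\cdots$ in which no step can be made regular and no step can be reversed.
\end{ex}

The method also sharpens the satellite statement of \cite[Theorem 1.1]{DG2}. A single pattern works for all concordances, the companions need no stabilisation, and the fillings are discs. We write $\Sigma(\Lambda,\Pi)$ for the Legendrian satellite of $\Lambda$ with pattern $\Pi\subset J^1S^1$.

\begin{theorem}\label{sat}
There is a Legendrian knot $\Pi\subset J^1S^1$ such that, for every Legendrian knot $\Lambda$, the satellite $\Sigma(\Lambda,\Pi)$ bounds a decomposable Lagrangian disc and satisfies $U\prec\Sigma(\Lambda,\Pi)\prec U$. Suppose that there is a decomposable concordance from $\Lambda_-$ to a smoothly non-isotopic knot $\Lambda_+$. Then the knots $\Lambda'_\pm=\Sigma(\Lambda_\pm,\Pi)$ are smoothly non-isotopic, there is a regular concordance from $\Lambda'_-$ to $\Lambda'_+$, and there are Lagrangian concordances from $\Lambda'_+$ to $\Lambda'_-$, none of which is strongly homotopy-ribbon.
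\end{theorem}

\begin{remark}
We have not been able to decide whether past-finiteness is necessary in Theorem \ref{main}. The condition on $\sqsubseteq$ is necessary if every knot has finitely many ribbon predecessors, as conjectured by Baldwin and Sivek; see \cite{BHS}. As for the condition on $\preceq$, we do not know whether a Legendrian knot can lie above infinitely many classes of mutually concordant knots.
\end{remark}

The proof of Theorem \ref{main} rests on two kinds of Legendrian bands. In Section \ref{sec:invert} we show that the concordance given by a homotopically trivial band can be reversed once the core of the band has been stabilised enough. The idea of using \cite{DR2} and then hiding the stabilisations by doubling comes from \cite{DG2}. We apply it to an arc instead of the whole knot, so that one end of the concordance does not change at all. In Section \ref{sec:BO} we find infinitely many independent bands whose concordances cannot be reversed. These control $\preceq$. The order $\sqsubseteq$ is then controlled by Khovanov homology, and hyperbolicity comes from a result of Myers.

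\section{Legendrian bands and their stabilisations}\label{sec:bands}

For a Legendrian arc or knot $a$, we let $S^na$ denote the result of $n$ positive and $n$ negative stabilisations. Arcs are stabilised in their interior.

A \emph{standard ball} for a Legendrian knot $\Lambda$ is a closed Darboux ball $B$ with the following data.
\begin{itemize}
\item The arc $\Lambda\cap B$ is unknotted, and the only singularity of its front is a right cusp.
\item To the right of this cusp lies a standard unknot $U_B$ with two cusps.
\item The facing cusps of $\Lambda$ and $U_B$ are joined by a Legendrian arc $a_0$ whose front is a horizontal segment.
\item A sphere $Q\subset\Int B\setminus(\Lambda\cup U_B)$ encloses $U_B$ and meets $a_0$ transversely in one point.
\end{itemize}
Every neighbourhood of a point of $\Lambda$ contains a standard ball. Replacing the facing cusps by two strands parallel to $a_0$ gives the cusp connected sum of $\Lambda$ and $U_B$, which we denote by $\Lambda(a_0)$. This can be done in an arbitrarily small neighbourhood of $a_0$.

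A \emph{core} is an embedded Legendrian arc $a\subset S^3$ which agrees with $a_0$ near its end points and is otherwise disjoint from $\Lambda\cup U_B$. There is a contactomorphism from a neighbourhood of $a_0$ to a neighbourhood of $a$ which takes $a_0$ to $a$ and is the identity near the end points. Using it to transport the two strands, we obtain a Legendrian knot $\Lambda(a)$. This is the Legendrian ambient surgery of \cite{DR1}. It has the following standard properties.
\begin{itemize}
\item[(a)] The knot $\Lambda(a)$ is well defined up to Legendrian isotopy supported near $a$. The birth of $U_B$ followed by the surgery is a decomposable concordance from $\Lambda$ to $\Lambda(a)$.
\item[(b)] Smoothly, $\Lambda(a)$ is a band sum of the split link $\Lambda\cup U_B$, along a band which follows the contact framing of $a$. Hence $\Lambda(S^na)$ is obtained by adding $2n$ full twists, all of the same handedness, to the band.
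\end{itemize}
The \emph{linking circle} $\eta$ of the band is the boundary of a small disc which cuts the band transversely in one arc. The twists in (b) are produced by surgery on $\eta$ with slope $\pm1/(2n)$.

\begin{lemma}\label{free}
If $a_0'\subset B$ is obtained from $a_0$ by any number of stabilisations of either sign, then $\Lambda(a_0')$ is Legendrian isotopic to $\Lambda$.
\end{lemma}

\begin{proof}
Drag the left cusp of $U_B$ along $a_0'$ until it has passed all the zigzags. This is a Legendrian isotopy, so the result is a standard unknot $U'$. It lies in the part of $B$ to the right of the cusp of $\Lambda$, and $\Lambda(a_0')$ is the cusp connected sum of $\Lambda$ and $U'$. Connected sum is well defined on Legendrian isotopy classes \cite{EH}, and $\Lambda\#U=\Lambda$.
\end{proof}

\section{Inverting homotopically trivial bands}\label{sec:invert}

We use the relative form of the approximation theorem of Dimitroglou Rizell.

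\begin{theorem}[{\cite[Theorem 1.1]{DR2}}]\label{approx}
Let $(Y,\alpha)$ be a contact $3$-manifold, and let $Z\subset\R\times Y$ be a concordance from a Legendrian knot $\gamma_-$ to a Legendrian knot $\gamma_+$ which is totally real for a cylindrical almost complex structure. Suppose that $Z$ contains $\R\times A$ for a closed arc $A\subset\gamma_-\cap\gamma_+$, and that $O\subset Y$ is an open set with $Z\cap(\R\times\overline O)\subset\R\times\Int A$. Then, for some $k$, there is a Lagrangian concordance from $S^k\gamma_-$ to $S^k\gamma_+$ which agrees with $Z$ in $\R\times O$, the stabilisations being made outside $O$.
\end{theorem}

Let $V\subset S^3$ be an open set containing the standard ball $B$. We call a core $a\subset V$ \emph{inessential in $V$} if it is homotopic to $a_0$, relative to neighbourhoods of the end points, through paths with interior in $V\setminus(\Lambda\cup U_B)$. The path may cross itself during the homotopy.

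\begin{theorem}\label{invert}
Let $\Lambda$ be any Legendrian knot and let $a$ be a core which is inessential in $V$. There is an $n_0$ such that, for all $n\geq n_0$, there is a Lagrangian concordance from $\Lambda(S^na)$ to $\Lambda(a_0')$, where $a_0'$ is a stabilisation of $a_0$. This concordance is a trivial cylinder over the complement of a compact subset of $V$. In particular
\[
\Lambda\prec\Lambda(S^na)\prec\Lambda\qquad\text{for }n\ge n_0,
\]
and the same $n_0$ works for all Legendrian knots which coincide with $\Lambda$ in $V$.
\end{theorem}

\begin{proof}
The last sentence follows from the others, property (a) and Lemma \ref{free}. Choose a closed tubular neighbourhood $N$ of $\Lambda\cup U_B$, so thin that it misses $Q$ and meets the paths of the homotopy only in their fixed end segments. Put $E=V\setminus\Int N$.

\emph{Step 1: a smooth strip.} This step is the concordance version of the light bulb trick; compare \cite{Yi,DNPR}. The track of a generic homotopy from $a\cap E$ to $a_0\cap E$ is an immersed strip in $\R\times E$. We may assume that it is cylindrical near its sides and outside $[0,1]\times E$, and that its only singularities are transverse double points $x_1,\dots,x_r$. The spheres $Q_l=\{1+l\}\times Q$, $1\le l\le r$, are embedded and disjoint, and $Q_l$ meets the strip transversely in a single point $y_l$.

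In the domain of the strip, choose disjoint arcs from one preimage of $x_l$ to $y_l$ which avoid all other preimages of double points. Remove a small disc from the other sheet at $x_l$ and a small disc from $Q_l$ at $y_l$, and join the two boundary circles by the normal circle bundle of the strip over the $l$th arc. This is Norman's trick \cite{No}. It removes all double points, and it changes the domain by connected sums with spheres. We obtain an embedded strip $Z_0\subset\R\times E$ from $a\cap E$ to $a_0\cap E$ which is cylindrical near its sides and at its ends.

\emph{Step 2: closing up.} An arc in $S^3$ which closes up $a_0\cap E$ has to cross $Q$, so we close up in another manifold. Choose a Legendrian arc $A_0\subset S^3$ which joins the end points of $a_0\cap E$ and which begins and ends along $a_0\cap N$. Attach a thin tube around $A_0$ to $E$ as an \emph{abstract} $1$-handle, along two discs in $\partial N$, and let $Y$ be the interior of the result. There is an evident immersion $Y\to S^3$. We use it to pull back the standard contact form, a trivialisation of $\xi_{st}$, and the cylindrical complex structure $J$ of $\R\times S^3\cong\mathbb C^2\setminus\{0\}$.

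Now $Z=Z_0\cup(\R\times A_0)$ is an embedded concordance in $\R\times Y$ between the Legendrian knots $\gamma_-=(a\cap E)\cup A_0$ and $\gamma_+=(a_0\cap E)\cup A_0$. Extend $A_0$ slightly to an arc $A$ with $\R\times A\subset Z$. Choose an open neighbourhood $O$ of the handle with $Z\cap(\R\times\overline O)\subset\R\times\Int A$. The modifications in the next step avoid $\R\times(A\cup\overline O)$.

\emph{Step 3: removing complex points.} The annulus $Z$ is Lagrangian at its ends and along $\R\times A$. After a perturbation it has finitely many complex points, all elliptic or hyperbolic. Orient $Z$, and let $d_+$ and $d_-$ be the number of elliptic minus the number of hyperbolic points among the positive and the negative complex points, respectively. Lai's formulas (see \cite{Fo}) give
\[
d_++d_-=e,\qquad d_+-d_-=c.
\]
Here $e$ is the normal Euler number of $Z$ relative to the contact framings $J\partial_t$ of its ends, and $c$ is, up to sign, the difference of the rotation numbers of the ends.

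Stabilising an end changes it by a small smooth isotopy, which we extend to $Z$. This changes $c$ by $1$ or $-1$, according to the sign of the stabilisation. It changes $e$ by a fixed $\epsilon\in\{\pm1\}$ at the negative end, and by $-\epsilon$ at the positive end. We first stabilise $\gamma_+$ until $c=0$. Then $e=2d_+$ is even, so applying a suitable $S^m$ to one of the two ends gives $e=c=0$.

Now $d_+=d_-=0$, and the complex points can be grouped into pairs, each consisting of an elliptic and a hyperbolic point of the same sign. By the cancellation theorem of Eliashberg and Harlamov, proved in \cite{Fo}, such a pair can be removed by a $C^0$-small isotopy supported near any arc in the surface which joins the two points and avoids the other complex points. We choose these arcs in the connected surface $Z\setminus(\R\times A)$. This makes $Z$ totally real.

\emph{Step 4: a Lagrangian strip.} Apply Theorem \ref{approx}, discard the handle, and put back $\R\times(a_0\cap N)$. The result is an embedded Lagrangian strip $T\subset\R\times V$ with
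\[
T\cap(\R\times N)=\R\times(a_0\cap N).
\]
Its negative end is $S^{n_0}a$ for some $n_0$, and its positive end is a stabilisation of $a_0$. Given $n\ge n_0$, we insert $n-n_0$ further pairs of zigzags into $a_0\cap N$ at all levels. The negative end of $T$ is then $a_-=S^na$, and the positive end is a stabilisation $a_+=a_0'$ of $a_0$.

\emph{Step 5: doubling the strip.} Let $\psi_\pm$ be the contactomorphisms, from a neighbourhood of $a_0$ to neighbourhoods of $a_\pm$, that define $\Lambda(a_\pm)$. Take their lifts to the symplectisation for $\pm t\gg0$, and take the identity near $\R\times\partial a_0$. Together these maps define a symplectic embedding near the complement of a compact disc in $\R\times a_0$, which takes that complement into $T$. Extend its restriction to a diffeomorphism $\R\times a_0\to T$.

By the Weinstein neighbourhood theorem, this diffeomorphism extends to a symplectic embedding $\Psi$ of a neighbourhood. We may assume that $\Psi$ agrees with the given embedding outside a slightly larger disc. Indeed, along a collar of the disc the two differ by a symplectic germ which fixes the Lagrangian pointwise. Conjugation by fibrewise scaling joins this germ to the identity. The generating Hamiltonian vanishes together with its differential along the Lagrangian, and so it can be cut off.

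Outside a compact set, $\Psi$ commutes with translations. Hence, for a small enough neighbourhood $O'$ of $a_0$, it embeds $\R\times O'$ in $\R\times V$, and the image meets $\R\times(\Lambda\cup U_B)$ only where $\Psi$ is the identity. Form $\Lambda(a_0)$ inside $O'$. Then
\[
\bigl(\R\times(\Lambda(a_0)\setminus O')\bigr)\ \cup\ \Psi\bigl(\R\times(\Lambda(a_0)\cap O')\bigr)
\]
is an embedded Lagrangian annulus with negative end $\Lambda(a_-)$ and positive end $\Lambda(a_+)$.
\end{proof}

\section{Irreversible bands and the result of Boileau--Orevkov}\label{sec:BO}

We write $\Sigma_2$ for the double cover of $S^3$, $[0,1]\times S^3$ or $B^4$ branched along a knot, a concordance or a filling.

An orientable Lagrangian filling $F\subset B^4$ can be perturbed to a symplectic surface with positively transverse boundary \cite[Lemma 4.1]{CGHS}. By Boileau--Orevkov \cite{BO} such a surface is quasipositive, and in particular ribbon; compare \cite[Remark 1.4]{DG2}. Therefore $\pi_1(S^3\setminus\partial F)\to\pi_1(B^4\setminus F)$ is onto. Passing to double covers and filling in the branch loci, we see that
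\begin{equation}\label{eq:BO}
H_1(\Sigma_2(\partial F))\longrightarrow H_1(\Sigma_2(F))\quad\text{is onto.}
\end{equation}
We combine this with Hantzsche's classical argument \cite{Ha}. Branched double covers were used earlier by Wu \cite{Wu}, in a different way, to obstruct Lagrangian concordances to $U$. For an odd prime $p$, put
\[
\beta_p(\Lambda)=\dim H_1(\Sigma_2(\Lambda);\F_p).
\]
This number is additive under connected sum, and it vanishes exactly when $p\nmid\det\Lambda$.

\begin{proposition}\label{parity}
Suppose that $\Lambda\prec\Lambda'\prec\Lambda''$, that $\Lambda$ is fillable, and that $\beta_p(\Lambda)=\beta_p(\Lambda'')=0$. Then $\beta_p(\Lambda')$ is even.
\end{proposition}

\begin{proof}
We use coefficients in $\F_p$. Let $M,M',M''$ be the branched double covers of the three knots, let $W_1,W_2$ be those of the two concordances, and put $W=W_1\cup_{M'}W_2$. If $X$ is one of $W_1,W_2,W$, then $X$ is connected, has two boundary components, and has Euler characteristic zero. If moreover $H_1(\partial X)\to H_1(X)$ is onto, then $b_3(X)=\dim H^1(X,\partial X)=1$, and so
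\begin{equation}\label{eq:b}
b_2(X)=b_1(X).
\end{equation}

Let $F$ be a filling of $\Lambda$. Concatenating it with the two concordances gives a filling of $\Lambda''$, whose branched double cover is $\Sigma_2(F)\cup_MW$. This manifold has $H_1=0$, by \eqref{eq:BO} and because $H_1(M'')=0$. Since $H_1(M)=0$, the Mayer--Vietoris sequence gives $H_1(W)=0$. Then $H_2(W)=0$ by \eqref{eq:b}, and a second Mayer--Vietoris sequence shows that the inclusions induce an isomorphism
\[
H_1(M')\cong H_1(W_1)\oplus H_1(W_2).
\]
In particular \eqref{eq:b} applies to $W_2$. Using the sequence of the pair $(W,W_1)$, excision, duality, and the fact that $M''$ is an $\F_p$-homology sphere, we get
\[
H_1(W_1)\cong H_2(W,W_1)\cong H_2(W_2,M')\cong H^2(W_2,M'')\cong H^2(W_2).
\]
Hence $b_1(W_1)=b_2(W_2)=b_1(W_2)$, and $b_1(M')=2b_1(W_1)$.
\end{proof}

\begin{lemma}\label{pretzel}
Let $B$ be a standard ball for $\Lambda$ and let $p$ be an odd prime. There is a core $b\subset B$ such that, for infinitely many $n$, surgery along $S^nb$ has the smooth effect of tying into $\Lambda\cap B$ a knot $K$ with $H_1(\Sigma_2(K);\Z)\cong\Z/p^2$.
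\end{lemma}

\begin{proof}
For $m\in\Z$, consider the pretzel knot $P(p,-p,m)$. Its third column is a band attached to the two-component unlink $P(p,-p)$, and adding a half twist to this band changes $m$ by $\pm1$. Remove a small ball around a point of the unlink away from the band, and identify what remains with $(B;\Lambda\cap B,U_B)$. After an isotopy, the central arc of the band agrees with $a_0$ near its end points. Let $b$ be a Legendrian approximation of this arc.

The band determined by $b$ differs from the given one by half twists. So surgery along $b$ ties in $P(p,-p,m_0)$ for some $m_0$. Surgery along $S^nb$ then ties in $P(p,-p,m)$ with $m=m_0\pm4n$, where the sign does not depend on $n$. The first homology of the branched double cover of this knot is presented by the Goeritz matrix
\[
\begin{pmatrix}0&p\\p&m-p\end{pmatrix}.
\]
It is cyclic of order $p^2$ whenever $p\nmid m$, which holds for infinitely many $n$.
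\end{proof}

\begin{remark}
If $\Lambda$ is fillable and $p\nmid\det\Lambda$, then Proposition \ref{parity} gives $\Lambda(S^nb)\not\prec\Lambda$ for these $n$. So the homotopy hypothesis cannot be dropped from Theorem \ref{invert}.
\end{remark}

\section{Strongly homotopy-ribbon concordances and the result of Wang}

Let $\Kh^h(K)$ be the Khovanov homology of $K$ over $\F_2$ in homological degree $h$, summed over all quantum degrees. Khovanov homology was used to obstruct decomposability in \cite{Go}. We need the following two results.

\begin{theorem}[{Gujral--Levine \cite[Theorem 1.4]{GuL}}]\label{inj}
A strongly homotopy-ribbon concordance from $K_-$ to $K_+$ induces an injection $\Kh^h(K_-)\to\Kh^h(K_+)$ for every $h$.
\end{theorem}

A band joining the components of a split two-component link is \emph{trivial} if some splitting sphere meets it in a single arc. In that case its linking circle bounds a disc in the complement of the band sum.

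\begin{theorem}[{Wang \cite[Theorem 1.8]{Wa}}]\label{wang}
Let $K_0$ be a band sum of a split two-component link, let $K_\#$ be the connected sum of the components, and let $K_m$ be obtained from $K_0$ by adding $m\in\Z$ full twists to the band. There is a finite-dimensional graded vector space $H$ such that
\[
\Kh^h(K_m)\cong\Kh^h(K_\#)\oplus H^{h-2m}\qquad\text{for all }h,m.
\]
If the band is not trivial, then $H\neq0$.
\end{theorem}

For a trivial band the formula holds with $H=0$. By property (b) of Section \ref{sec:bands}, we obtain the following.

\begin{corollary}\label{window}
Let $a$ be a core and let $h_0\ge 0$. For all large $n$, we have $\Kh^h(\Lambda(S^na))\cong\Kh^h(\Lambda)$ whenever $|h|\le h_0$. If the band is not trivial, then $\dim\Kh(\Lambda(S^na))>\dim\Kh(\Lambda)$ for all $n$.
\end{corollary}

\section{Hyperbolic band sums and the result of Myers}

A compact connected orientable $3$-manifold with non-empty boundary is \emph{excellent} if it is not a ball, it is irreducible and boundary-irreducible, and all properly embedded incompressible annuli and tori in it are boundary-parallel. We use the following facts. Techniques of this kind were used in \cite{SW} to construct ribbon concordances to hyperbolic knots.
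\begin{itemize}
\item[(E1)] In a compact connected orientable $3$-manifold without spherical boundary components, every properly embedded arc is homotopic relative to its end points to an arc with excellent exterior \cite[Theorem 1.1]{My}.
\item[(E2)] Let $P\subset M$ be a properly embedded two-sided surface whose components have negative Euler characteristic. Suppose that no component of $\partial M\setminus\partial P$ is a disc, and that all pieces of $M$ cut along $P$ are excellent. Then $M$ is excellent \cite[Lemma 2.1]{My}.
\item[(E3)] An excellent manifold bounded by tori is hyperbolic. If an excellent manifold has a torus boundary component and at least one other boundary component, then all but finitely many Dehn fillings of that torus are excellent.
\end{itemize}
In (E2), Myers asks that the copies of $P$ and their complement in the boundary of the pieces be incompressible. This holds because that boundary is incompressible and none of these subsurfaces is a disc. Fact (E3) consists of Thurston's hyperbolisation and Dehn surgery theorems \cite{Th1,Th2}, the latter applied to the double along the boundary components of higher genus.

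\begin{lemma}\label{excellent}
Let $R\subset S^3$ be a solid torus such that $\Lambda\cap R$ is either a properly embedded arc or a knot in $\Int R$. Let $B\subset\Int R$ be a standard ball. There is a core $a$, inessential in $\Int R$, such that for all large $n$ the exteriors in $R$ of $\Lambda(S^na)\cup\eta$ and of $\Lambda(S^na)$ are both excellent.
\end{lemma}

\begin{proof}
Apply (E1) to $a_0$ in the exterior of $\Lambda\cup U_B$ in $R$, and let $a$ be a Legendrian approximation of the resulting arc which agrees with $a_0$ near its end points. Then $a$ is inessential in $\Int R$, and the exterior $M'$ of $\Lambda\cup a\cup U_B$ in $R$ is excellent.

Let $M$ be the exterior of $\Lambda(a)\cup\eta$ in $R$. The disc $\Delta$ bounded by $\eta$ meets $M$ in a pair of pants $P$, and cutting $M$ along $P$ gives the exterior of $\Lambda(a)\cup\Delta$. The union of $\Lambda$, $U_B$, the band and $\Delta$ collapses both to $\Lambda(a)\cup\Delta$ and to $\Lambda\cup a\cup U_B$. So the cut manifold is $M'$, and $M$ is excellent by (E2).

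Twisting along $P$ identifies $M$ with the exterior of $\Lambda(S^na)\cup\eta$ for every $n$. The exteriors of $\Lambda(S^na)$ in $R$ are Dehn fillings of $M$ along pairwise different slopes, so (E3) applies.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Construction of the knots}

Let $\CC$ be the set of classes of $I$, with the least class omitted if there is one. Choose distinct odd primes $p_c$, $c\in\CC$, none of which divides $\det\Lambda$. Extend $\sqsubseteq$ to a partial order on $\widehat I=I\sqcup\CC$ as follows: the elements of $\CC$ are minimal, and for $c\in\CC$ and $j\in I$ we have $c\sqsubset j$ exactly when the elements of $c$ are $\preceq j$. This relation is transitive because $\sqsubseteq$ is contained in $\preceq$. By past-finiteness, each set
\[
D_k=\{l\in\widehat I: l\sqsubseteq k\}
\]
is finite. We can therefore label the elements of $\widehat I$ by $1,2,\dots$ so that $l\sqsubset k$ implies $l<k$.

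We will construct pairwise disjoint solid tori $R_k$. Each is the union of a ball meeting $\Lambda$ in an unknotted arc and a $1$-handle disjoint from $\Lambda$. We will also construct Legendrian arcs $\sigma_k,\tau_k\subset R_k$ which agree with $\Lambda\cap R_k$ near $\partial R_k$. For a finite set $D\subset\widehat I$, let $\Lambda_D$ be obtained from $\Lambda$ by replacing $\Lambda\cap R_k$ with $\tau_k$ for all $k\in D$. Define $\Lambda^\flat_D$ in the same way, using $\sigma_k$. Finally, we will choose integers $0\le h_0\le h_1\le\cdots$ with
\begin{equation}\label{eq:supp}
\Kh^h(\Lambda_D)=0\quad\text{if } |h|>h_k\text{ and }D\subset\{1,\dots,k\}.
\end{equation}
Choose $h_0$ so that this holds for $\Lambda_\emptyset=\Lambda$, and suppose that all data with index less than $k$ have been chosen.

\emph{The solid torus $R_k$.} Take a small ball $B'_k$, disjoint from the earlier solid tori, which meets $\Lambda$ in an unknotted arc. By (E1), the exterior of $\Lambda\cup B'_k\cup\bigcup_{l\sqsubset k}R_l$ contains an arc with end points on $\partial B'_k$ and with excellent exterior. Each of the remaining earlier solid tori adds to a tubular neighbourhood of $\Lambda$ only a neighbourhood of an arc. By general position we can isotope our arc off them. Let $R_k$ be the union of $B_k'$ and a thin neighbourhood of the arc. Then
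\begin{equation}\label{eq:outer}
\text{the exterior of }\Lambda\cup\bigcup_{l\in D_k}R_l\text{ is excellent.}
\end{equation}

\emph{The arc $\sigma_k$.} If $k\in I$, let $\sigma_k=\Lambda\cap R_k$. If $k\in\CC$, apply Lemma \ref{pretzel} with the prime $p_k$ in a standard ball in $\Int R_k$, and let $\sigma_k$ be the resulting arc. By Corollary \ref{window}, we can take the number of stabilisations so large that this surgery does not change $\Kh^h$, for $|h|\le h_{k-1}$, of any of the finitely many knots $\Lambda_D$ with $D\subset\{1,\dots,k-1\}$.

\emph{The arc $\tau_k$.} Choose a standard ball in $\Int R_k$ on the arc $\sigma_k$, and let $a_k$ be the core given by Lemma \ref{excellent}. Let $\tau_k$ be obtained from $\sigma_k$ by surgery along $S^{n_k}a_k$. We take $n_k$ so large that the conclusions of Lemma \ref{excellent} and of Theorem \ref{invert}, with $V=\Int R_k$, both hold. By Corollary \ref{window}, we may also require that
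\begin{equation}\label{eq:stable}
\Kh^h(\Lambda_{D\cup\{k\}})\cong\Kh^h(\Lambda_D)\quad\text{if }|h|\le h_{k-1},\ D\subset\{1,\dots,k-1\}.
\end{equation}
We then choose $h_k\geq h_{k-1}$ satisfying \eqref{eq:supp}. This completes the induction.

For $i\in I$ we define $\Lambda_i=\Lambda_{D_i}$. The solid tori are disjoint, so the modifications in them can be carried out independently. Property (a) and Theorem \ref{invert} therefore give the following.
\begin{itemize}
\item[(A)] If $D\subset D'$, there are decomposable concordances from $\Lambda_D$ to $\Lambda_{D'}$ and from $\Lambda_D^\flat$ to $\Lambda^\flat_{D'}$.
\item[(B)] For every $D$, we have $\Lambda_D^\flat\prec\Lambda_D\prec\Lambda_D^\flat$ and $\Lambda^\flat_D=\Lambda^\flat_{D\cap\CC}$.
\end{itemize}

\subsection{Proof of Part (1)}

The concordance from $\Lambda=\Lambda_\emptyset$ to $\Lambda_i$ is given by (A). Cut the exterior of $\Lambda_i$ along the twice-punctured tori $\partial R_l$, $l\in D_i$. The pieces are excellent by \eqref{eq:outer} and Lemma \ref{excellent}. By (E2) and (E3), the knot $\Lambda_i$ is hyperbolic. That the $\Lambda_i$ are pairwise smoothly non-isotopic will follow from Part (3), since the trace of an isotopy is strongly homotopy-ribbon and $\sqsubseteq$ is anti-symmetric.

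The same cutting argument shows that the exterior of $\Lambda_i\cup\eta_i$ is excellent, where $\eta_i$ is the linking circle of the band in $R_i$. In particular, $\eta_i$ bounds no disc in the complement of $\Lambda_i$. Hence
\begin{itemize}
\item[(C)] the band which produces $\Lambda_i$ from $\Lambda_{D_i\setminus\{i\}}$ is not trivial.
\end{itemize}

\subsection{Proof of Part (2)}

Put $C_i=D_i\cap\CC$. If $i\preceq j$, then $C_i\subset C_j$, and (A) and (B) give
\[
\Lambda_i\prec\Lambda^\flat_{C_i}\prec\Lambda^\flat_{C_j}\prec\Lambda_j.
\]
If $i$ belongs to the least class, then $C_i=\emptyset$ and so $\Lambda_i\prec\Lambda$.

Now suppose that $i\not\preceq j$. The class $c$ of $i$ is not the least class, and $c\in C_i\setminus C_j$. If $\Lambda_i\prec\Lambda_j$, then (A) and (B) give
\[
\Lambda\prec\Lambda^\flat_{C_i}\prec\Lambda^\flat_{C_j}.
\]
For a finite set $C\subset\CC$, the knot $\Lambda^\flat_C$ is smoothly the connected sum of $\Lambda$ and knots $K_{c'}$, $c'\in C$, with $H_1(\Sigma_2(K_{c'});\Z)\cong\Z/p_{c'}^2$. The values of $\beta_{p_c}$ on the three knots above are therefore $0$, $1$ and $0$. This contradicts Proposition \ref{parity}.

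\subsection{Proof of Part (3)}

If $i\sqsubseteq j$, then $D_i\subset D_j$ and (A) applies. Suppose that $i\not\sqsubseteq j$, that is, $i\notin D_j$.

The largest label in $D_i$ is $i$. By \eqref{eq:supp}, the Khovanov homology of $\Lambda_{D_i\setminus\{i\}}$ is supported in degrees $|h|\le h_{i-1}$. By \eqref{eq:stable}, it agrees there with that of $\Lambda_i$. The total dimension for $\Lambda_i$ is strictly larger, by (C) and Corollary \ref{window}. So there is a degree $h$ with
\[
h_{i-1}<|h|\le h_i\qquad\text{and}\qquad\Kh^h(\Lambda_i)\ne0.
\]
Next, remove from $D_j$ all labels $k>i$, one at a time and starting with the largest. Since $|h|\le h_i\le h_{k-1}$, this does not change $\Kh^h$, by \eqref{eq:stable}. What remains of $D_j$ is a subset of $\{1,\dots,i-1\}$, and so $\Kh^h(\Lambda_j)=0$ by \eqref{eq:supp}. By Theorem \ref{inj}, there is no strongly homotopy-ribbon concordance from $\Lambda_i$ to $\Lambda_j$. \qed

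\begin{remark}
The only step in the comparison of the knots that uses a filling of $\Lambda$ is the obstruction in Part (2), and it is not needed when $I$ is a single class. Thus, for an \emph{arbitrary} Legendrian knot $\Lambda$, regular concordance among the knots $\Lambda'$ with $\Lambda\prec\Lambda'\prec\Lambda$ realises every countable partial order in which each element has finitely many predecessors.
\end{remark}

\section{Proof of Theorem \ref{sat}}

Let $R$ be a closed standard neighbourhood of some Legendrian knot, identified with a neighbourhood of the zero section in $J^1S^1$. Let $U_0$ be a standard unknot in a Darboux ball in $\Int R$. Apply Lemma \ref{excellent} to $U_0\subset R$, and put $\Pi=U_0(S^na)$. Here $n$ is so large that the exterior $X_\Pi$ of $\Pi$ in $R$ is hyperbolic and Theorem \ref{invert} applies with $V=\Int R$.

In $\R\times\Int R$ we then have a decomposable concordance from $U_0$ to $\Pi$ and a Lagrangian concordance from $\Pi$ to $U_0(a_0')$. Every Legendrian knot $\Lambda$ has a standard neighbourhood contactomorphic to $R$, and we transport both concordances to it. The images of $U_0$ and of $U_0(a_0')$ are standard unknots, the latter by Lemma \ref{free}. This proves the first assertion. It also gives $\Lambda'_+\prec U\prec\Lambda'_-$.

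Let $L$ be the given decomposable concordance from $\Lambda_-$ to $\Lambda_+$. Its ends are distinct even as unoriented smooth knots. Otherwise, reversing the orientation of $L$ would give a ribbon concordance from $\Lambda_+$ to $\Lambda_-$, contrary to Agol's theorem.

The exterior of $\Lambda'_\pm$ is the union of $X_\Pi$ and the exterior of $\Lambda_\pm$. If both $\Lambda_\pm$ are knotted, then $X_\Pi$ is the JSJ piece containing the boundary. An isotopy between $\Lambda'_-$ and $\Lambda'_+$ would then give an orientation-preserving diffeomorphism between the exteriors of $\Lambda_-$ and $\Lambda_+$, which is impossible by Gordon--Luecke \cite{GoL}. If exactly one of $\Lambda_\pm$ is unknotted, then the exterior of its satellite is a Dehn filling of $X_\Pi$, and so has smaller simplicial volume than $X_\Pi$. The simplicial volume of the other exterior is at least that of $X_\Pi$; see \cite[Section 6.5]{Th1} for both facts. In either case $\Lambda'_-$ and $\Lambda'_+$ are smoothly non-isotopic.

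The satellite of $L$ is a Lagrangian concordance from $\Lambda'_-$ to $\Lambda'_+$ \cite[Theorem 2.4]{CNS}. It is regular, because Legendrian satellite operations preserve regularity \cite[Theorem 1.11]{Br}. As in \cite{DG2}, the implications \eqref{eq:impl} and Agol's theorem now exclude a strongly homotopy-ribbon concordance in the opposite direction. \qed

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{Ribbon concordance of knots is a partial ordering}, Comm. Amer. Math. Soc. 2 (2022), 374--379.

\bibitem{BHS} J. A. Baldwin, J. Hanselman and S. Sivek, \emph{Ribbon concordance and fibered predecessors, II: the general case}, arXiv:2602.21109.

\bibitem{BO} M. Boileau and S. Orevkov, \emph{Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris S\'er. I Math. 332 (2001), 825--830.

\bibitem{Br} J. Breen, \emph{Regularly slice implies once-stably decomposably slice}, arXiv:2410.21031.

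\bibitem{CGHS} C. Cao, N. Gallup, K. Hayden and J. M. Sabloff, \emph{Topologically distinct Lagrangian and symplectic fillings}, Math. Res. Lett. 21 (2014).

\bibitem{Cas} R. Casals, \emph{Decomposable concordances induce closed immersions}, arXiv:2611.03448.

\bibitem{Ch1} B. Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010).

\bibitem{Ch2} B. Chantraine, \emph{Lagrangian concordance is not a symmetric relation}, Quantum Topol. 6 (2015).

\bibitem{CET} J. Conway, J. B. Etnyre and B. Tosun, \emph{Symplectic fillings, contact surgeries, and Lagrangian disks}, Int. Math. Res. Not. (2021).

\bibitem{CNS} C. Cornwell, L. Ng and S. Sivek, \emph{Obstructions to Lagrangian concordance}, Algebr. Geom. Topol. 16 (2016).

\bibitem{DNPR} C. W. Davis, M. Nagel, J. Park and A. Ray, \emph{Concordance of knots in $S^1\times S^2$}, J. London Math. Soc. 98 (2018).

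\bibitem{DR1} G. Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. 14 (2016).

\bibitem{DR2} G. Dimitroglou Rizell, \emph{Lagrangian approximation of totally real concordances}, arXiv:2408.16614.

\bibitem{DG1} G. Dimitroglou Rizell and R. Golovko, \emph{Instability of Legendrian knottedness, and non-regular Lagrangian concordances of knots}, arXiv:2409.00290.

\bibitem{DG2} G. Dimitroglou Rizell and R. Golovko, \emph{Non-regular Lagrangian concordances between Lagrangian fillable Legendrian knots}, arXiv:2509.13594.

\bibitem{EHK} T. Ekholm, K. Honda and T. K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016).

\bibitem{EGL} Y. Eliashberg, S. Ganatra and O. Lazarev, \emph{Flexible Lagrangians}, Int. Math. Res. Not. (2020).

\bibitem{EH} J. B. Etnyre and K. Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. 179 (2003).

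\bibitem{Fo} F. Forstneri\v{c}, \emph{Complex tangents of real surfaces in complex surfaces}, Duke Math. J. 67 (1992), 353--376.

\bibitem{Go} R. Golovko, \emph{Non-decomposable Lagrangian endoconcordances and Khovanov homology}, arXiv:2608.27316.

\bibitem{GoL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).

\bibitem{Gu} R. Guadagni, \emph{Non-decomposable cobordisms via Lagrangian moves}, arXiv:2609.35048.

\bibitem{GuL} O. S. Gujral and A. S. Levine, \emph{Khovanov homology and cobordisms between split links}, J. Topol. 15 (2022); arXiv:2009.03406.

\bibitem{Ha} W. Hantzsche, \emph{Einlagerung von Mannigfaltigkeiten in euklidische R\"aume}, Math. Z. 43 (1938).

\bibitem{Lin} F. Lin, \emph{Exact Lagrangian caps of Legendrian knots}, J. Symplectic Geom. 14 (2016).

\bibitem{My} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. 49 (1993), 115--127.

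\bibitem{No} R. A. Norman, \emph{Dehn's lemma for certain $4$-manifolds}, Invent. Math. 7 (1969).

\bibitem{SW} D. S. Silver and W. Whitten, \emph{Hyperbolic covering knots}, Algebr. Geom. Topol. 5 (2005).

\bibitem{Th1} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem{Th2} W. P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).

\bibitem{Wa} J. Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. 26 (2022); arXiv:2006.01070.

\bibitem{Wu} A. Wu, \emph{Obstructing Lagrangian concordance for closures of $3$-braids}, arXiv preprint.

\bibitem{Yi} E. Z. Yildiz, \emph{A note on knot concordance}, Algebr. Geom. Topol. 18 (2018).

\end{thebibliography}

\end{document}
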